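\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\eps}{\epsilon}
\newcommand{\OK}{\mathsf{OK}}
\newcommand{\Fast}{\mathsf{Fast}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Exact Limits of Approximate Counting:\\ Fisher Meets Morris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
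\emph{Approximate Counting}, introduced by Morris in 1978, asks for a small
register that can be incremented up to $N$ times and report its count with
relative error $\eps$ and failure probability $\delta$. Nelson and Yu
determined the necessary number of bits up to a \emph{factor} of $3+o(1)$.

\medskip

We close this gap by adapting a method that Pettie and Wang developed for
cardinality sketches, in which each unit of memory is charged for the Fisher
information it supplies over all time scales. Let $z$ be the number that a
standard normal exceeds in absolute value with probability $\delta$, and let
$\nu=z^2/(2\eps^2)$. We prove the following.
\begin{itemize}
\item For all $N$ and all $\eps,\delta<1/2$, the optimal number of
\emph{states} is $\Theta(\nu\ln(1+N/\nu))$. Thus, for $N\ge\nu^2$, the space
complexity is
$\log_2\log N+2\log_2\eps^{-1}+\log_2\log\delta^{-1}$ bits, up to an
\emph{additive} constant.
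\item As $\eps\to0$ and $N/\nu\to\infty$, the optimal number of states is
$(1+o(1))\,\nu\ln(N/\nu)$, uniformly over $\delta\le1/3$. This fixes the
space complexity up to an additive $o(1)$ bits.
\item For standard error $\sigma$, the same formula holds with
$\nu=1/(2\sigma^2)$, and it is attained by Morris's original counter.
\end{itemize}
The lower bounds hold for arbitrary randomized counters.
\end{abstract}

\setcounter{section}{-1}
\section{Preamble}

An approximate counter lives in one small register. If we know the size of
that register only up to a factor of three, then we do not know whether the job
takes one byte or three, and that is usually the only thing its user wants to
know. In terms of states, the same factor leaves the answer undetermined up to
a cube.

A statistician would approach the matter differently. She would regard the
register as an instrument for measuring elapsed time and ask how much precision
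one additional state can buy. This question turns out to have an exact answer.
Over its whole lifetime a state is worth at most two units of Fisher
information, and the counter that Morris designed in 1978 collects both.

\section{Introduction}

\emph{Approximate Counting} is the oldest problem in streaming. Its input has
no structure at all: the stream is a sequence of identical increments, and the
goal is to estimate how many there have been. We study the tradeoff between the
\emph{memory} of a counter and its \emph{accuracy}.

\paragraph{Problem Definition.}
A \emph{counter} is a Markov chain $(X_n)_{n\ge0}$ on a set $\cM$ of $S$
states, together with an estimator $f:\cM\to[0,\infty)$. Here $X_n$ is the
memory after $n$ increments, which takes $\lceil\log_2S\rceil$ bits to store.
The initial distribution and the transition matrix are arbitrary. The matrix
cannot depend on $n$, since $n$ is what we are trying to learn. We consider the
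two customary guarantees, each required for every $0\le n\le N$:
\begin{align*}
\text{$(\eps,\delta)$-approximation:}&\qquad
   \Pr\big(|f(X_n)-n|>\eps n\big)\le\delta,\\
\text{standard error $\sigma$:}&\qquad
   \E\big(f(X_n)-n\big)^2\le\sigma^2n^2.
\end{align*}
Let $S^*(N,\eps,\delta)$ and $S^*(N,\sigma)$ be the least numbers of states
for which these guarantees can be met. Throughout, $Z$ is a standard normal
variable and $z=z(\delta)$ is defined by $\Pr(|Z|>z)=\delta$. For
$\delta<1/2$ we have $z^2=\Theta(\ln\delta^{-1})$, and
$z^2\sim2\ln\delta^{-1}$ as $\delta\to0$.

\begin{rem}
Some authors let the space be a random variable. Suppose that, with
probability $1-\delta'$, an $(\eps,\delta)$-approximate algorithm stays within
a fixed set of $S$ configurations during all $N$ increments. Merging all other
configurations into one absorbing state gives an
$(\eps,\delta+\delta')$-approximate counter with $S+1$ states, so our lower
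bounds apply to such algorithms too.
\end{rem}

\subsection{Survey of Approximate Counting}

The counter of Morris~\cite{Morris78} has a parameter $a>0$. It moves from
state $j$ to $j+1$ with probability $(1+a)^{-j}$ and reports
$((1+a)^j-1)/a$. The estimate is unbiased with variance $an(n-1)/2$; see
Flajolet~\cite{Flajolet85} for a detailed analysis. Nelson and
Yu~\cite{NelsonY22} showed that $a=\Theta(\eps^2/\ln\delta^{-1})$ suffices for
an $(\eps,\delta)$-approximation, provided that small counts are kept exactly.
They also proved a lower bound on the number of bits that matches up to a
constant factor. Their explicit upper and lower bounds differ by a factor of at
most $3+o(1)$.

Table~\ref{tab:history} displays what was left open. A counter needs about
$\eps^{-1}\ln N$ states merely to have enough different answers, whereas
Morris's counter uses about $\eps^{-2}\ln\delta^{-1}\ln N$. Is the second
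factor of $\eps^{-1}$ necessary? Do the costs of range, accuracy, and
confidence really multiply? If so, what is the leading constant?

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|}
\multicolumn{1}{l}{\sc Upper Bounds}&\multicolumn{1}{l}{\sc Bits}\\\hline
Morris 1978, with Chebyshev's inequality
  &$\log\log N+2\log\eps^{-1}+\log\delta^{-1}+O(1)$\\\hline
Nelson \& Yu 2022
  &$\log\log N+2\log\eps^{-1}+\log\log\delta^{-1}+O(1)$\\\hline
\multicolumn{2}{l}{}\\
\multicolumn{1}{l}{\sc Lower Bounds}&\multicolumn{1}{l}{}\\\hline
Number of distinct answers
  &$\log\log N+\log\eps^{-1}-O(1)$\\\hline
Nelson \& Yu 2022
  &$\Omega(\log\log N+\log\eps^{-1}+\log\log\delta^{-1})$\\\hline
{\bf new}
  &$\log\log N+2\log\eps^{-1}+\log\log\delta^{-1}-O(1)$\\\hline
{\bf new} ($\eps\to0$, $\delta\le1/3$; tight)
  &$\log\ln(N/\nu)+2\log(z/\eps)-1-o(1)$\\\hline
\end{tabular}
\caption{Space for $(\eps,\delta)$-approximation when $N\ge\nu^2$, where
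$\nu=z^2/(2\eps^2)$ and $\log=\log_2$.}
\label{tab:history}
\end{table}

\subsection{New Results}

Our first theorem answers the first two questions for the whole range of
parameters.

\begin{theorem}\label{thm:order}
Let $N\ge1$, $\eps,\delta\in(0,1/2)$, and $\nu=z^2/(2\eps^2)$. With absolute
implied constants,
\[
S^*(N,\eps,\delta)=\Theta\big(\nu\ln(1+N/\nu)\big).
\]
\end{theorem}

The other two theorems identify the leading constant.

\begin{theorem}\label{thm:sharp}
Let $\nu=z^2/(2\eps^2)$. As $\eps\to0$ and $N/\nu\to\infty$, uniformly over
$\delta\in(0,1/3]$,
\[
S^*(N,\eps,\delta)=(1+o(1))\,\nu\ln(N/\nu).
\]
\end{theorem}

\begin{theorem}\label{thm:variance}
As $\sigma\to0$ and $\sigma^2N\to\infty$,
\[
S^*(N,\sigma)=(1+o(1))\,\frac{\ln(\sigma^2N)}{2\sigma^2}.
\]
\end{theorem}

What is new in all three theorems is the lower bound. The matching upper bounds
come from Morris's counter and from the modification due to Nelson and Yu. We
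analyze them in Section~\ref{sect:upper} in order to track the constant.

\subsection{From Cells to States}

Pettie and Wang~\cite{PettieW21} proved a sharp lower bound for cardinality
sketches by the following method. Rather than examine the whole sketch at one
cardinality, they fix one memory cell and integrate its normalized Fisher
information over all cardinalities, on a logarithmic scale. The integral is at
most $\pi^2/6$, whatever the size of the cell. A chain rule then adds up the
contributions of the cells. This last step requires the sketch to be
\emph{linearizable}, meaning that its cells can be exposed in a fixed order.

We use the same accounting, with states in place of cells. Two obstacles have
to be overcome. A general Markov chain has no linear order. Moreover, the
Fisher information of $X_n$ itself is the wrong quantity to bound. A lazy walk
around a directed cycle of length $S$ is sensitive to small changes in $n$ for
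about $S^2$ steps, yet it is useless as a counter because it forgets how many
laps it has made.

Both obstacles disappear when we \emph{erase the loops} of the trajectory. What
remains is a path of distinct states that ends at the current state. Given this
path, the time spent looping at each of its states is governed by an
independent exponential \emph{clock}. The estimator sees none of these clocks,
and each carries only one unit of Fisher information about its own log-rate. So
if there are few clocks, we can change the elapsed time appreciably, without
changing the estimate, by a perturbation that is statistically hard to notice.

In the sharp form of the argument, a state first reached at time $\rho$ is
charged $4(\rho/t)^2$ units of information at time $t\ge\rho$. Its lifetime
contribution is therefore
\begin{equation}\label{eq:two}
\int_\rho^\infty4(\rho/t)^2\,\frac{dt}{t}=2,
\end{equation}
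whatever $\rho$ may be. This constant plays the role of $\pi^2/6$.

\subsection{Related Work}

The closest antecedent of our lower bounds is the theorem of Aldous and
Shepp~\cite{AldousS87} that the absorption time of a continuous-time chain with
$S$ transient states has relative variance at least $1/S$. It concerns the
variance of a single hitting time. A counter only has to be right at each fixed
time, may be wildly wrong with constant probability, and must work at all
scales at once, so their theorem does not apply directly. Norris, Peres, and
Zhai~\cite{NorrisPZ17} bound the probability that a hitting time takes one
prescribed value.

The decomposition of a walk into a self-avoiding path and independent loops is
classical; see Lawler and Limic~\cite[Chapter~9]{LawlerL10}. We erase loops
backwards in time, which yields a branch of the first-entrance tree of
Aldous~\cite{Aldous90} and Broder~\cite{Broder89}.

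Leighton and Rivest~\cite{LeightonR86} showed that the best mean squared error
for estimating the bias of a coin with $S$ states is $\Theta(1/S)$. Aden-Ali,
Han, Nelson, and Yu~\cite{AdenAliHNY24} studied the amortized cost of many
approximate counters, up to constant factors in the number of bits. Barnes,
Han, and \"Ozg\"ur~\cite{BarnesHO20} use Fisher information to prove lower
bounds under communication constraints. Jiang, Wang, and Yao~\cite{JiangWY26}
recently studied linearizable cardinality sketches of fixed size.

\subsection{Organization}

Section~\ref{sect:prelim} collects some facts about divergences and random
sums. Section~\ref{sect:linear} shows how to linearize an arbitrary counter.
Section~\ref{sect:order} proves the lower bound of Theorem~\ref{thm:order}, and
Section~\ref{sect:sharp} proves those of Theorems~\ref{thm:sharp}
and~\ref{thm:variance}. The upper bounds are in Section~\ref{sect:upper}.
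Section~\ref{sect:conclusion} lists open problems. Routine proofs from
Section~\ref{sect:prelim} are deferred to Appendix~\ref{sect:proofs}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Fisher Information and Change of Measure}

An exponential variable carries Fisher information $1$ about the logarithm of
its mean. The corresponding statement for the Kullback--Leibler divergence is
\begin{equation}\label{eq:expkl}
\KL\big(\mathrm{Exp}(\text{mean }u)\,\|\,\mathrm{Exp}(\text{mean }1)\big)
=u-1-\ln u,
\end{equation}
which is asymptotic to $(u-1)^2/2$ as $u\to1$. By the data processing and
Pinsker inequalities~\cite{CoverT06}, for any probability measures $P,Q$ and
any event $A$,
\begin{equation}\label{eq:change}
\KL(Q\|P)\ge2\big(Q(A)-P(A)\big)^2
\qquad\text{and}\qquad
\KL(Q\|P)\ge Q(A)\ln\frac1{P(A)}-\ln2.
\end{equation}

\subsection{Compound Poisson Variables}

Let $\Pi$ be a finite measure on $(0,\infty)$. A \emph{compound Poisson}
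variable with \emph{L\'evy measure} $\Pi$ is the sum of the points, called
\emph{jumps}, of a Poisson process with intensity $\Pi$. Its mean is
$\int x\,d\Pi$ and its variance is $\int x^2\,d\Pi$. Adding independent
variables of this kind adds their L\'evy measures. Define
\[
G(u)=\Pr(Z^2\le u).
\]
The function $G$ is concave, and $G((1+o(1))u)=G(u)+o(1)$ uniformly in $u$.

\begin{lemma}\label{lem:cp}
Let $W$ be compound Poisson with L\'evy measure $\Pi\ne0$, and let $J$ be a
closed interval of length at most $\Delta$.
\begin{enumerate}
\item[(i)] Suppose $M=\int x^3\,d\Pi<\infty$ and let $V=\Var W$. The
distribution function of $W$ is uniformly within $O(M/V^{3/2})$ of the normal
one with the same mean and variance. In particular,
$\Pr(W\in J)\le G(\Delta^2/4V)+O(M/V^{3/2})$.
\item[(ii)] $\Pr(W\in J\text{ and some jump exceeds }\Delta)\le1/e$.
\item[(iii)]
$\Pr(W\in J)=O\big(\Delta\,(\int\min(x,\Delta)^2\,d\Pi)^{-1/2}\big)$.
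\item[(iv)] Let $(Y(u))_{u\ge0}$ be the compound Poisson process in which
$Y(u)$ has L\'evy measure $u\Pi$. The expected time that $Y$ spends in $J$ is
at most $2\Delta/\int\min(x,\Delta)\,d\Pi$.
\end{enumerate}
\end{lemma}

\subsection{Geometric Sums and Their Clocks}

\begin{definition}
A \emph{geometric sum} is a variable $T=\xi_1+\dots+\xi_K$, where the $\xi_j$
are i.i.d.\ positive integers, $K$ is independent of them, and
$\Pr(K=j)=(1-q)q^j$ for $j\ge0$ and some $q\in[0,1)$. We write
$g=\E K=q/(1-q)$.
\end{definition}

\begin{lemma}\label{lem:geo}
Let $T$ be a geometric sum.
\begin{enumerate}
\item[(i)] $K$ can be generated as $\mathrm{Poisson}(gE)$, where $E$, the
\emph{clock} of $T$, is exponential with mean $1$. Changing the mean of the
clock to $u$ replaces $g$ by $ug$.
\item[(ii)] If $\E\xi_1^2<\infty$, then $\E T=g\,\E\xi_1$ and
$\Var T=g\,\E\xi_1^2+(\E T)^2\ge(\E T)^2$.
\item[(iii)] $T$ is compound Poisson. If $\Pi$ is its L\'evy measure and $D>0$,
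then $e^{-x/D}\,d\Pi(x)$ is the L\'evy measure of a geometric sum, all of whose
moments are finite.
\end{enumerate}
\end{lemma}

\section{Linearizing a Counter}\label{sect:linear}

Fix a set $\cC\subseteq\cM$ and a finite walk $\omega$ in $\cM$.

\begin{definition}[Skeleton]
Find the last position at which $\omega$ is in $\cC$, say at state $v$. The
part of $\omega$ from its first visit to $v$ up to this position is a closed
walk, which we call the \emph{loop} at $v$. Contract it to the single vertex
$v$. Repeat on the part of $\omega$ strictly before the first visit to $v$,
until that part contains no state of $\cC$. The resulting walk $\gamma$ is the
\emph{$\cC$-skeleton} of $\omega$.
\end{definition}

The skeleton has the same endpoints as $\omega$ and visits each state of $\cC$
at most once. Let $v_0,\dots,v_k$ be the states of $\cC$ that it visits, in
order; there may be none. Let $T_i$ be the number of steps in the loop at
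$v_i$, and let $|\gamma|$ be the number of steps in $\gamma$.

We apply this to a counter that is queried at a random time. For a state $v$,
let $\rho(v)$ be the first $n$ with $X_n=v$, or $\infty$ if there is none.

\begin{lemma}\label{lem:linear}
Let $t\ge1$ and $\beta=1-1/t$. Let $\tau$ be independent of the counter, with
$\Pr(\tau=n)=(1-\beta)\beta^n$ for $n\ge0$. Let $\gamma$ be the
$\cC$-skeleton of $(X_0,\dots,X_\tau)$, and let $W=\sum_iT_i$.
\begin{enumerate}
\item[(i)] $X_\tau$ is determined by $\gamma$, and $\tau=|\gamma|+W$.
\item[(ii)] Given $\gamma$, the $T_i$ are independent geometric sums.
\item[(iii)] At most $|\cC|+W$ times $n\le\tau$ have $X_n\in\cC$.
\item[(iv)] If $\cC=\cM$, then $|\gamma|=k$ and
$\rho(v_i)=\sum_{j<i}(T_j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i), (iii), and (iv) follow from the construction: every visit to $\cC$
lies on one of the loops, and the loop at $v_i$ begins with the first visit to
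$v_i$.

For (ii), note that the loop at $v_i$ avoids $v_{i+1},\dots,v_k$. Conversely,
insert into $\gamma$, at each $v_i$, any closed walk that avoids
$v_{i+1},\dots,v_k$. In the resulting walk, the last position in $\cC$ is the
end of the walk inserted at $v_k$, and the first visit to $v_k$ is its
beginning. By induction, the construction recovers $\gamma$ and all the
inserted walks. So walks with skeleton $\gamma$ are in bijection with such
tuples of closed walks.

Give each step $x\to x'$ the weight $\beta\Pr(X_1=x'\mid X_0=x)$. The
probability of observing a walk is $1-\beta$ times the probability of its
initial state times the product of its step weights. Hence, given $\gamma$, the
loops are independent, and each is chosen with probability proportional to its
weight. A closed walk at $v_i$ splits uniquely into \emph{excursions}, which
return to $v_i$ only at their last step. The excursions that avoid
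$v_{i+1},\dots,v_k$ have total weight $q_i\le\beta<1$. Thus the loop at $v_i$
consists of $j$ i.i.d.\ excursions with probability $(1-q_i)q_i^j$.
\end{proof}

From now on $y=f(X_\tau)$ denotes the estimate, and
\begin{equation}\label{eq:J}
\OK=\{|y-\tau|\le\eps\tau\}=\{\tau\in J\},
\qquad\text{where } J=\Big[\frac{y}{1+\eps},\frac{y}{1-\eps}\Big].
\end{equation}
The interval $J$ is determined by the skeleton and has length
$2\eps y/(1-\eps^2)\le8\eps y/3$. Since $\tau$ is independent of the counter,
an $(\eps,\delta)$-approximate counter satisfies
\begin{equation}\label{eq:fail}
\Pr(\text{not }\OK,\ \tau\le N)\le\delta.
\end{equation}

\section{A Lower Bound for All Parameters}\label{sect:order}

We show that every scale needs its own supply of states.

\begin{lemma}\label{lem:scale}
There are absolute constants $c,B>0$ such that the following holds. For any
$(\eps,\delta)$-approximate counter with $\eps,\delta<1/2$ and any integer $t$
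with $1000\le t\le N/B$, the set $\cC=\{v: t/200\le f(v)\le15t\}$ has at least
$c\min(t,\ \eps^{-2}\ln\delta^{-1})$ states.
\end{lemma}

\begin{proof}
We may assume that $|\cC|\le t/100$. Apply Lemma~\ref{lem:linear} with this $t$
and $\cC$, and generate each $T_i$ from a clock $E_i$ as in
Lemma~\ref{lem:geo}(i). Given $\gamma$ and the clocks, $W$ is compound Poisson,
with the excursion lengths as its jumps. Its L\'evy measure $\Lambda$ is linear
in the vector of clocks. Set
\[
a=t/100,\qquad \Delta=40\eps t,\qquad \mu=\int\min(x,\Delta)\,d\Lambda,
\qquad \Fast=\{X_\tau\in\cC,\ \mu\ge a/100\}.
\]
If $X_\tau\in\cC$, then $J$ has length at most $\Delta$.

\medskip\noindent\emph{Step 1: the counter is often both correct and fast.}
We have $\Pr(\tau<t/100)\le0.011$ and $\Pr(\tau>10t)\le e^{-10}$. If
$t/100\le\tau\le10t$ and $\OK$ holds, then $X_\tau\in\cC$. Taking $B\ge10$, we
obtain $\Pr(\OK,\ X_\tau\in\cC)\ge0.49$.

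Any trajectory has at most $t/50$ times that are among its first $t/50$ visits
to $\cC$, and $\tau$ equals each of them with probability at most $1/t$. If
$\tau$ is a later visit, then $W>t/50-|\cC|\ge a$ by
Lemma~\ref{lem:linear}(iii). Therefore
\[
\Pr(\OK,\ X_\tau\in\cC,\ W>a)\ge0.47.
\]
Now condition on a skeleton and clocks with $X_\tau\in\cC$ and $\mu<a/100$. By
Markov's inequality, the jumps of size at most $\Delta$ sum to more than $a$
with probability at most $0.01$. Otherwise, $W>a$ requires a jump exceeding
$\Delta$. By Lemma~\ref{lem:cp}(ii), the conditional probability of
$\OK\cap\{W>a\}$ is at most $0.01+1/e<0.38$. Hence
\begin{equation}\label{eq:okfast}
\Pr(\OK\cap\Fast)\ge0.09.
\end{equation}

\medskip\noindent\emph{Step 2: rescaling the clocks destroys this.}
Let $P_s$ be the law in which $\gamma$ has its original distribution, every
clock has mean $e^s$, and $\tau$ is defined as $|\gamma|+W$. Thus $P_0$ is the
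true law. We can realize all the $P_s$ together. Draw $\gamma$ and clocks of
mean $1$, which determine $\Lambda_0$ and $\mu_0$. Run the process $Y$ of
Lemma~\ref{lem:cp}(iv) with $\Pi=\Lambda_0$. For $u=e^s$, put $W=Y(u)$ and
$\mu=u\mu_0$.

On $\Fast$ we have $\mu_0>0$ and $ds=du/u\le(100\mu_0/a)\,du$. On $\OK$, the
value $Y(u)$ lies in $J-|\gamma|$. So Lemma~\ref{lem:cp}(iv) gives
\[
\int_0^\infty P_s(\OK\cap\Fast)\,ds\le\frac{200\Delta}{a}=O(\eps).
\]
Fix an $s\ge0$ with $s=O(\eps)$ and $P_s(\OK\cap\Fast)\le0.01$. The coupling
also shows that $P_s(\Fast)\ge P_0(\Fast)$. The mean of $\tau$ under $P_s$ is
at most $e^st$, so $P_s(\tau>N)\le0.01$ if $B$ is a large enough absolute
constant.

\medskip\noindent\emph{Step 3: the rescaling must be detectable.}
Let $A=(\Fast\setminus\OK)\cap\{\tau\le N\}$. By Step~2, \eqref{eq:fail},
and~\eqref{eq:okfast},
\[
P_s(A)\ge P_0(\Fast)-0.02\ge0.07,\qquad
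P_0(A)\le\min\big(\delta,\ P_0(\Fast)-0.09\big).
\]
The two inequalities in~\eqref{eq:change} give
\[
\KL(P_s\|P_0)\ge\max\big(2\cdot0.07^2,\ 0.07\ln\delta^{-1}-\ln2\big)
=\Omega(\ln\delta^{-1}).
\]
On the other hand, there are at most $|\cC|$ clocks. By~\eqref{eq:expkl} and
the chain rule, $\KL(P_s\|P_0)\le|\cC|(e^s-1-s)=O(|\cC|\eps^2)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:order}]
If $N<1000B$, then $\nu\ln(1+N/\nu)\le N=O(1)$ and there is nothing to prove.
Otherwise apply Lemma~\ref{lem:scale} to every $t=1000\cdot4000^j\le N/B$, for
integers $j\ge0$. The corresponding sets $\cC$ are disjoint, and
$\nu=\Theta(\eps^{-2}\ln\delta^{-1})$. Hence
$S=\Omega(\sum_t\min(t,\nu))=\Omega(\nu\ln(1+N/\nu))$.
\end{proof}

\section{A Sharp Lower Bound}\label{sect:sharp}

Lemma~\ref{lem:scale} rescales all clocks equally and treats each scale
separately. To obtain the leading constant we must weight the clocks, and let
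each state contribute to every scale that follows its first visit.

Throughout this section we consider a sequence of counters and parameters with
\begin{equation}\label{eq:regime}
\eps\to0,\qquad \nu\ge\frac1{5\eps^2},\qquad
L:=\ln(N/\nu)\to\infty,\qquad S\le\nu L.
\end{equation}
All $o(1)$ terms refer to this sequence and are uniform over everything on
which we condition.

\subsection{The Lifetime Value of a State}

Choose $\ln t$ uniformly from $[\ln\nu,\ln N]$, and then choose $\tau$ as in
Lemma~\ref{lem:linear}. Set $h=\min(L,\eps^{-1/4})$. The next lemma is the
discrete form of~\eqref{eq:two}.

\begin{lemma}\label{lem:budget}
With probability $1-o(1)$ we have $2h\nu<\tau<N/3$. Moreover,
\[
\E\sum_{v:\,\rho(v)\le\tau}4\Big(\frac{\rho(v)}{\tau+1}\Big)^2\le\frac{2S}{L}.
\]
\end{lemma}

\begin{proof}
We have $\Pr(\tau\le2h\nu)\le\E\min(1,3h\nu/t)\le(1+\ln(3h))/L$ and
$\Pr(\tau\ge N/3)\le3\,\E t/N\le3/L$. Both bounds are $o(1)$.

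The variable $\beta=1-1/t$ has density at most $1/(L(1-\beta))$, so
\[
\Pr(\tau=n)\le\frac1L\int_0^1\beta^n\,d\beta=\frac1{(n+1)L}.
\]
Condition on the entire trajectory of the counter, which is independent of
$\tau$. A state with $1\le\rho(v)=\rho<\infty$ contributes at most
$L^{-1}\sum_{n\ge\rho}4\rho^2/(n+1)^3\le2/L$. The other states contribute
nothing.
\end{proof}

\subsection{Regular Outcomes}

We would like to say that the elapsed time is a sum of many small independent
pieces. The difficulty is that a counter may hide much of its time inside one
long excursion. However, it cannot remember how many such excursions it has
made, and so this strategy succeeds with probability at most about $1/e$.
Lemma~\ref{lem:regular} separates these \emph{lumpy} outcomes $\cL$ from the
\emph{regular} ones $\cR$.

\begin{lemma}\label{lem:regular}
Assume~\eqref{eq:regime}. On an extension of the probability space there are a
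$\sigma$-field $\cF$ that determines $y$, disjoint events $\cR,\cL\in\cF$, and
an $\cF$-measurable variable $\cI\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $\Pr(\OK\setminus\cR)\le\Pr(\cL)/e+o(1)$.
\item[(b)] $\E[\cI\,\mathbf 1_\cR]\le(2+o(1))S/L$.
\item[(c)] On $\cR$ we have $0<y\le N/2$, $\cI\le\eps^{-1/8}\nu$, and
$\E[\tau\mid\cF]\le(1+o(1))y$. Given $\cF$, the time $\tau$ is a constant plus
a sum $U=\sum_iU_i$ of independent geometric sums, and the L\'evy measure of
$U$ has third moment at most $2\eps^{27/8}y^3$.
\item[(d)] On $\cR$, let $m_i=\E[U_i\mid\cF]$. There are $\cF$-measurable
weights $w_i\in[0,2]$ with
\[
4\sum_iw_i^2=\cI\qquad\text{and}\qquad\sum_iw_im_i\ge(1/2-o(1))\,y.
\]
\end{enumerate}
\end{lemma}

The variable $\cI$ is a Fisher information. Give the clock of $U_i$ the mean
$1+2\theta w_i$. By (d), the mean of $\tau$ then moves by at least about
$|\theta|y$, and the clocks carry information $\cI$ about $\theta$ at
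$\theta=0$.

\begin{proof}
Apply Lemma~\ref{lem:linear} with $\cC=\cM$, and condition on $t$ and $\gamma$.
We sort the pairs $(t,\gamma)$ into classes. Two of the classes will form $\cL$
and $\cR$, and the others will be discarded.

\medskip\noindent\emph{Step 1: discarding hopeless skeletons.}
If $y\notin[h\nu,N/2]$, then $\OK$ implies $\tau\le2h\nu$ or $\tau\ge N/3$. By
Lemma~\ref{lem:budget}, such skeletons contribute $o(1)$ to $\Pr(\OK)$, and we
discard them. For the rest, put
\[
\Delta=3\eps y,\qquad D=\eps^{3/2}y,\qquad\eta=\eps^{1/4}.
\]
Let $\Pi_i$ be the L\'evy measure of $T_i$, let $\Pi=\sum_i\Pi_i$, and let
$V^*=\int\min(x,\Delta)^2\,d\Pi$. If $V^*>\eps^{15/8}y^2$, then $\OK$ has
conditional probability $O(\eps^{1/16})$ by Lemma~\ref{lem:cp}(iii). We discard
these skeletons as well.

\medskip\noindent\emph{Step 2: splitting off the long jumps.}
Write $T_i=U_i+R_i$, where $U_i$ and $R_i$ are compound Poisson with L\'evy
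measures $e^{-x/D}d\Pi_i$ and $(1-e^{-x/D})d\Pi_i$, and all these variables are
independent given $(t,\gamma)$. By Lemma~\ref{lem:geo}(iii), each $U_i$ is a
geometric sum. Let $U=\sum_iU_i$, $R=\sum_iR_i$, and $V=\Var U$. Let $\cF$ be
generated by $t$, $\gamma$, and $R$, with $R=0$ on skeletons discarded in
Step~1.

Since $D\le\Delta$, for all $x>0$ we have
\[
x^2e^{-x/D}\le\min(x,\Delta)^2,\qquad
x^3e^{-x/D}\le2D\min(x,\Delta)^2,\qquad
x(1-e^{-x/D})\le x^2/D.
\]
The first inequality gives $V\le V^*\le\eps^{15/8}y^2$. The second gives the
third moment bound in (c). The third shows that the jumps of $R$ of size at
most $\Delta$ have expected sum at most $V^*/D\le\eps^{3/8}y=o(\eta y)$.

Let $m_i=\E U_i$, and define
\[
p_i=\sum_{j<i}(m_j+1),\qquad p=p_{k+1},\qquad\text{so that}\qquad
\tau+1=p+(U-\E U)+R.
\]
Let $\cT$ be the event that $|\sum_{j<i}(U_j-m_j)|\le\eta y$ for every
$i\le k+1$. By Kolmogorov's maximal inequality,
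$\Pr(\cT\mid\cF)\ge1-V/(\eta y)^2=1-o(1)$.

\medskip\noindent\emph{Step 3: three cases.}
Since $y\ge\nu$, the event $\OK$ implies $|\tau+1-y|\le2\eps y+1\le\eta y$.
\begin{itemize}
\item If $p>(1+4\eta)y$, then $\OK\cap\cT$ is impossible. We discard these
skeletons.
\item If $p<(1-4\eta)y$, we put the skeleton in $\cL$. Here $\OK\cap\cT$
requires $R>2\eta y$. Except with probability $o(1)$, this requires a jump
exceeding $\Delta$. By Lemma~\ref{lem:cp}(ii) applied to $U+R$, the probability
of $\OK$ given $(t,\gamma)$ is at most $1/e+o(1)$.
\item If $|p-y|\le4\eta y$, then $\OK\cap\cT$ requires $R\le6\eta y$. Let
$\cR_0\in\cF$ be the event that the skeleton is of this type and $R\le6\eta y$.
\end{itemize}
Thus (a) holds with $\cR_0$ in place of $\cR$. On $\cR_0$ we also have
$\E[\tau\mid\cF]\le p+R\le(1+10\eta)y$.

\medskip\noindent\emph{Step 4: charging the states.}
On $\cR_0$, define $w_i=\max(0,\ p_i/y-\eta)$ for $0\le i\le k$, and
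$\cI=4\sum_iw_i^2$. Elsewhere put $\cI=0$. On $\cR_0\cap\cT$,
Lemma~\ref{lem:linear}(iv) gives $\rho(v_i)\ge p_i-\eta y$, and also
$\tau+1\le(1+11\eta)y$. Consequently
\[
w_i\le(1+11\eta)\,\frac{\rho(v_i)}{\tau+1}.
\]
The states $v_i$ are distinct and satisfy $\rho(v_i)\le\tau$. Since
$\Pr(\cT\mid\cF)=1-o(1)$, Lemma~\ref{lem:budget} yields
$\E[\cI\,\mathbf 1_{\cR_0}]\le(2+o(1))S/L$. Let
\[
\cR=\cR_0\cap\{\cI\le\sqrt h\,\nu\}.
\]
By Markov's inequality and $S\le\nu L$, we have
$\Pr(\cR_0\setminus\cR)=O(h^{-1/2})=o(1)$. This proves (a), (b), and (c).

For (d), compare a Riemann sum of the $1$-Lipschitz function
$x\mapsto\max(0,x-\eta)$ with its integral:
\[
\sum_iw_i(m_i+1)\ \ge\ y\int_0^{p/y}\max(0,x-\eta)\,dx
-\frac1{2y}\sum_i(m_i+1)^2.
\]
The first term is $(1/2-o(1))y$. The second is $o(y)$, because
$\sum_im_i^2\le V$ by Lemma~\ref{lem:geo}(ii) and $k+1\le p\le2y$. Finally, the
Cauchy--Schwarz inequality and $y\ge h\nu$ give
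\[
\sum_iw_i\le\sqrt{(k+1)\cI/4}\le\sqrt{y\cI}\le h^{-1/4}y=o(y).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:gauss}
On $\cR$, the variance $V=\Var(\tau\mid\cF)$ is at least $(1-o(1))y^2/\cI$.
Uniformly for $0\le x\le\eps$,
\begin{equation}\label{eq:gauss1}
\Pr\big(|y-\tau|\le x\tau\mid\cF\big)
\le G(x^2y^2/V)+O\big(\eps^{27/8}y^3/V^{3/2}\big)+o(1).
\end{equation}
If in addition $\eps^2\nu=O(1)$, then on $\cR$,
\begin{equation}\label{eq:gauss2}
\Pr\big(|y-\tau|\le x\tau\mid\cF\big)\le G(x^2\cI)+o(1).
\end{equation}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:geo}(ii), Cauchy--Schwarz, and Lemma~\ref{lem:regular}(d),
\[
V\ge\sum_im_i^2\ge\frac{(\sum_iw_im_i)^2}{\sum_iw_i^2}
\ge(1-o(1))\frac{y^2}{\cI}.
\]
This is the Cram\'er--Rao bound for the family described after
Lemma~\ref{lem:regular}. The event $|y-\tau|\le x\tau$ confines $U$ to an
interval of length $2xy/(1-x^2)$, so~\eqref{eq:gauss1} follows from
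Lemma~\ref{lem:cp}(i). As $\cI\le\eps^{-1/8}\nu$, the middle term
of~\eqref{eq:gauss1} is $O(\eps^{3/16}(\eps^2\nu)^{3/2})$. This
gives~\eqref{eq:gauss2}.
\end{proof}

\subsection{The Lower Bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Suppose the bound fails. Then for some constant $c\in(0,1)$ there is a sequence
of $(\eps,\delta)$-approximate counters that satisfies~\eqref{eq:regime} and
has $S\le(1-c)\nu L$. Passing to a subsequence, we may assume that $\delta$
converges. By Lemma~\ref{lem:budget} and Lemma~\ref{lem:regular}(b),
\begin{equation}\label{eq:assume}
\Pr(\OK)\ge1-\delta-o(1)\qquad\text{and}\qquad
\E[\cI\,\mathbf 1_\cR]\le(2-2c+o(1))\nu.
\end{equation}

\medskip\noindent\emph{Case 1: $\delta$ has a positive limit.}
Then $\eps^2\nu=z^2/2$ is bounded. Let $\varphi$ be the standard normal
density. The tangent to the concave function $G$ at $z^2$ gives
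\[
G(u)\le\alpha+\frac{\varphi(z)}{z}\,u,
\qquad\text{where }\alpha=1-\delta-z\varphi(z).
\]
Since $\delta\le1/3$ and $z\varphi(z)\le\varphi(1)<0.25$, we have
$\alpha>0.41>1/e$. Lemma~\ref{lem:regular}(a), \eqref{eq:gauss2},
and~\eqref{eq:assume} now give
\begin{align*}
\Pr(\OK)&\le\alpha\big(\Pr(\cR)+\Pr(\cL)\big)
 +\frac{\varphi(z)}{z}\,\eps^2\,\E[\cI\,\mathbf 1_\cR]+o(1)\\
&\le\alpha+(1-c)z\varphi(z)+o(1)\;=\;1-\delta-cz\varphi(z)+o(1).
\end{align*}
This contradicts the first part of~\eqref{eq:assume}.

\medskip\noindent\emph{Case 2: $\delta\to0$.}
Now $\Pr(\OK)=1-o(1)$, so Lemma~\ref{lem:regular}(a) forces $\Pr(\cR)=1-o(1)$.
Fix constants $\zeta,\kappa>0$ with $16\kappa<\zeta^2$, so small that
\begin{equation}\label{eq:zeta}
\frac{(1+\zeta)^2(1-c/2)}{1-16\kappa/\zeta^2}<1-c/4.
\end{equation}
On $\cR\cap\{V>\kappa\eps^2y^2\}$, inequality~\eqref{eq:gauss1} bounds
$\Pr(\OK\mid\cF)$ by $G(1/\kappa)+o(1)$, which is bounded away from $1$. Hence
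this event has probability $o(1)$. By~\eqref{eq:assume} and Markov's
inequality, it follows that
\[
\cR'=\cR\cap\{V\le\kappa\eps^2y^2\}\cap\{\cI\le(2-c)\nu\}
\]
has probability at least $c/2-o(1)$.

Condition on $\cF$ at an outcome in $\cR'$, and call the conditional law $P$.
Let $Q$ be obtained from $P$ by giving the clock of $U_i$ the mean $1+sw_i$,
where
\[
|s|=\frac{(1+\zeta)\eps y}{\sum_iw_im_i}\le(2+o(1))(1+\zeta)\eps.
\]
This moves the mean of $\tau$ by exactly $(1+\zeta)\eps y$. Choose the sign of
$s$ so that the mean moves away from the midpoint of $J$. By
Lemma~\ref{lem:geo}(i) and (ii), the variance of $\tau$ under $Q$ is at most
$4V$.

The half-length of $J$ is $(1+o(1))\eps y$, and the mean of $\tau$ under $Q$ is
at most $(1+o(1))y$, where $y\le N/2$. So whenever $\tau$ is within
$\zeta\eps y/2$ of this mean, the event $A=\{\text{not }\OK,\ \tau\le N\}$
occurs. By Chebyshev's inequality, $Q(A)\ge1-16\kappa/\zeta^2$.
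By~\eqref{eq:expkl},
\[
\KL(Q\|P)\le(1+o(1))\frac{s^2\cI}{8}
\le(1+o(1))(1+\zeta)^2(1-c/2)\,\eps^2\nu.
\]
Here $\eps^2\nu=z^2/2\le\ln\delta^{-1}$. The second inequality
in~\eqref{eq:change}, together with~\eqref{eq:zeta}, shows that eventually
$P(A)\ge\delta^{1-c/4}$. Thus
$\Pr(A)\ge(c/2-o(1))\,\delta^{1-c/4}>\delta$, contradicting~\eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:variance}]
Let $\nu=1/(2\sigma^2)$, so that $L\sim\ln(\sigma^2N)$. Suppose a sequence of
counters with standard error $\sigma$ has $S\le(1-c)\nu L$ for some constant
$c\in(0,1)$. Let $b\ge2$ be a large constant, and put $\eps=b\sigma$.
Then~\eqref{eq:regime} holds and $\eps^2\nu=O(1)$.

By Chebyshev's inequality and Lemma~\ref{lem:budget},
$\Pr(\OK)\ge1-b^{-2}-o(1)$. Lemma~\ref{lem:regular}(a) then gives
$\Pr(\cR)\ge1-2b^{-2}$ eventually. If $b$ is large enough,
Lemma~\ref{lem:regular}(b) gives $\sigma^2\,\E[\cI\mid\cR]\le1-c/2$.
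By~\eqref{eq:gauss2} and the concavity of $G$, uniformly for $0\le x\le b$,
\[
\Pr\big(|y-\tau|>x\sigma\tau\big)
\ge(1-2b^{-2})\big(1-G((1-c/2)x^2)\big)-o(1).
\]
Multiply by $2x$ and integrate over $[0,b]$. As $\Pr(1\le\tau\le N)=1-o(1)$, we
obtain
\[
1\ \ge\ \E\Big[\frac{(y-\tau)^2}{\sigma^2\tau^2}\,\mathbf 1_{1\le\tau\le N}\Big]
\ \ge\ (1-2b^{-2})\,\E\min\Big(\frac{Z^2}{1-c/2},\,b^2\Big)-o(1).
\]
For large $b$ the limit of the right side exceeds $1$, a contradiction.
\end{proof}

\section{Morris's Counter Is Optimal}\label{sect:upper}

We now verify that the lower bounds are attained.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:variance}]
Take Morris's counter with $a=2\sigma^2$. When its estimate is $x$, an
increment raises the estimate by $1+ax$ with probability $1/(1+ax)$. This
change has mean $1$ and variance $ax$. So the mean squared error after $n$
increments is $an(n-1)/2\le\sigma^2n^2$. Make the first state with estimate at
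least $N$ absorbing, which can only reduce the error for $n\le N$. At most
$2+\ln(1+aN)/\ln(1+a)$ states remain.
\end{proof}

For $(\eps,\delta)$-approximation we follow Nelson and Yu~\cite{NelsonY22} in
counting exactly at first. Fix an integer $r\ge1$ and define
\[
t_0=0,\qquad m_j=\max(1,t_j/r),\qquad t_{j+1}=t_j+m_j.
\]
The counter starts in state $0$. In state $j$ it reports $t_j$ and advances
with probability $1/m_j$. The first state with $t_j\ge N$ is absorbing. There
are $N+1$ states if $N\le r$, and at most $r+2+(r+1)\ln(N/r)$ otherwise.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:order}
and~\ref{thm:sharp}]
Let $W_j$ be the time at which state $j$ is reached. For $j\le r$ we have
$W_j=t_j=j$. For $j>r$, the variable $W_j-r$ is a sum of independent geometric
variables with means $m_r,\dots,m_{j-1}$, and $\E W_j=t_j$. Since
$t_{i+1}^2-t_i^2=(2r+1)m_i^2$ for $i\ge r$,
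\begin{equation}\label{eq:morris}
\Var W_j\le\sum_{r\le i<j}m_i^2\le\frac{t_j^2}{2r}
\qquad\text{and}\qquad\max_{r\le i<j}m_i\le\frac{t_j}{r}.
\end{equation}

Fix $n\le N$ and let $x=\eps/(1+\eps)-2/r$. An overestimate implies
$W_j\le n\le(1-x)t_j$, where $j$ is the first state with $t_j>(1+\eps)n$. An
underestimate implies $W_{j'}>n$, where $j'$ is the first state with
$t_{j'}\ge(1-\eps)n$. This is impossible if $j'\le r$. Otherwise
$t_{j'}<(1-\eps)(1+1/r)n$, so it implies $W_{j'}\ge(1+x)t_{j'}$. It remains to
bound these two tail probabilities.

Let $T$ be geometric on $\{1,2,\dots\}$ with mean $m$. A sum of $T$ independent
unit exponentials is exponential with mean $m$, and its conditional mean given
$T$ is $T$. By Jensen's inequality, $\E e^{\theta T}\le1/(1-\theta m)$ for all
$\theta<1/m$. Hence
\[
\ln\E e^{\theta(T-m)}\le\frac{\theta^2m^2}{2(1-|\theta|m)}
\qquad\text{for }|\theta|<1/m.
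\]
The Chernoff bound and~\eqref{eq:morris} show that, for $x>0$, each tail has
probability at most
\begin{equation}\label{eq:chernoff}
\exp\big(-x^2r/(1+2x)\big).
\end{equation}
For Theorem~\ref{thm:order}, take $r=\lceil C\nu\rceil$ with $C$ a large
absolute constant. Then $x\ge\eps/3$, the failure probability is at most
$2e^{-\eps^2r/18}\le\delta$, and there are $O(\nu\ln(1+N/\nu))$ states.

For Theorem~\ref{thm:sharp}, fix $c>0$ and take $r=\lceil(1+c)\nu\rceil$. There
are $(1+c+o(1))\nu\ln(N/\nu)$ states, and $x=(1-o(1))\eps$. It suffices to
consider sequences along which $\delta$ converges. If $\delta\to0$,
then~\eqref{eq:chernoff} bounds the failure probability by
$2\delta^{1+c-o(1)}\le\delta$.

Suppose instead that $\delta$ has a positive limit. If
$\Var W_j\le\eps^3t_j^2$, the corresponding tail is $O(\eps)$ by Chebyshev's
inequality. Otherwise we apply Lemma~\ref{lem:cp}(i) to $W_j-j$. The L\'evy
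measure of $T-1$ has third moment $m(m-1)(2m-1)\le2m\Var T$. So
by~\eqref{eq:morris}, the error of the normal approximation is
$O(1/(r\eps^{3/2}))=o(1)$. In either case, each tail is at most
$\Pr(Z>x\sqrt{2r})+o(1)$. The failure probability is therefore at most
$\Pr(|Z|>z\sqrt{1+c})+o(1)$, which is eventually below $\delta$. Since $c>0$
was arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

We have determined the space complexity of approximate counting up to an
additive constant number of bits for all parameters, and up to $o(1)$ bits in
the limit of high accuracy and long range. In the number of states, the costs
of range, accuracy, and confidence multiply. The reason is that every counter
becomes a linear chain of independent clocks once its loops are erased, and
each state in that chain supplies at most two units of Fisher information over
its lifetime.

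\medskip

Two questions remain.
\begin{itemize}
\item Our leading constant is proved only as $\eps\to0$ and for
$\delta\le1/3$. What is the constant for fixed $\eps$, or for larger $\delta$?
The restriction on $\delta$ arises because we concede a success probability of
$1/e$ to lumpy outcomes, without charging for the states inside their long
excursions.
\item Suppose many counters share one memory. Aden-Ali et
al.~\cite{AdenAliHNY24} study the amortized cost up to a constant factor. Can
it too be determined up to an additive constant number of bits per counter?
\end{itemize}

\appendix

\section{Proofs from Section~\ref{sect:prelim}}\label{sect:proofs}

Both lemmas are classical in substance. For concentration bounds of the type in
Lemma~\ref{lem:cp}(iii), and for the Berry--Esseen theorem, see
Petrov~\cite{Petrov75}.

\subsection{Proof of Lemma~\ref{lem:cp}}

\begin{proof}
(i) Write $W$ as a sum of $n$ i.i.d.\ compound Poisson variables with L\'evy
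measure $\Pi/n$. As $n\to\infty$, the sum of their third absolute central
moments tends to $M$. The Berry--Esseen theorem gives the first claim. The
second follows because, among intervals of a given length, the centered one has
the largest normal probability.

(ii) The jumps exceeding $\Delta$ are the first $K$ terms of an i.i.d.\
sequence, where $K$ is an independent Poisson variable with mean
$\lambda=\Pi((\Delta,\infty))$. Condition on this entire sequence and on the
smaller jumps. At most one value of $K$ puts $W$ in $J$. For every $j\ge1$,
\[
\Pr(K=j)\le j^je^{-j}/j!\le1/e.
\]

(iii) Write $\int\min(x,\Delta)^2\,d\Pi=V_0+\Delta^2\lambda$, where $V_0$ is
the variance of the sum of the jumps of size at most $\Delta$. The L\'evy
measure of that sum has third moment at most $\Delta V_0$. Conditioning on the
larger jumps and applying (i) gives $\Pr(W\in J)=O(\Delta/\sqrt{V_0})$. The
argument for (ii) gives $\Pr(W\in J)\le\max_{j\ge0}\Pr(K=j)=O(\lambda^{-1/2})$.
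Take the better of the two bounds.

(iv) Apply the strong Markov property at the time $Y$ enters $J$. The expected
time in $J$ is then at most the expected time for $Y$, started at $0$, to
exceed $\Delta$. Replacing each jump $x$ by $\min(x,\Delta)$ can only delay
this passage. At the passage time $\theta$, the truncated process is at most
$2\Delta$. Wald's identity gives
$\E\theta\cdot\int\min(x,\Delta)\,d\Pi\le2\Delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:geo}}

\begin{proof}
For (i), observe that
\[
\int_0^\infty e^{-x}\,\frac{e^{-gx}(gx)^j}{j!}\,dx=\frac{g^j}{(1+g)^{j+1}}
=(1-q)q^j.
\]
Part (ii) follows from $\E K=g$, $\Var K=g+g^2$, and the law of total variance.

For (iii), let $\psi(\theta)=\E e^{-\theta\xi_1}$ for $\theta\ge0$. Then
\[
\E e^{-\theta T}=\frac{1-q}{1-q\psi(\theta)}
=\exp\Big(-\sum_{j\ge1}\frac{q^j}{j}\big(1-\psi(\theta)^j\big)\Big).
\]
So $T$ is compound Poisson with
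$\Pi=\sum_{j\ge1}(q^j/j)\,\mathrm{Law}(\xi_1+\dots+\xi_j)$. Multiplying $\Pi$
by $e^{-x/D}$ gives a measure of the same form, with $q$ replaced by
$q\psi(1/D)$ and with the law of $\xi_1$ reweighted by $e^{-x/D}/\psi(1/D)$.
The reweighted law has all moments, and hence so does the new geometric sum.
\end{proof}

\end{document}
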